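\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{Ass}[thm]{Assumption}

\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\vto}{\rightsquigarrow}

\begin{document}

\title[Parabolic equations with rough data: a short proof]{A short proof of solvability for parabolic equations with $p(t,x)$-growth and measure or integrable data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for a parabolic equation driven by a monotone operator with $p(t,x)$-growth, where $p$ is log-H\"older continuous in space and only measurable in time. Bul\'{\i}\v{c}ek and Wo\'znicki proved that it has a weak solution for measure data and a unique entropy solution for integrable data. We give a short, self-contained proof of both theorems in their full range. One symmetric smoothing operator yields a chain rule up to the boundary, the flux is identified on Egorov sets, and uniqueness follows by comparison with bounded solutions. The equation is never renormalized.
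\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the problem
\begin{equation}\label{eq:main}
\p_t u-\DIV A(t,x,\nabla u)=f\ \text{ in }\Omega_T:=(0,T)\times\Omega,\qquad u|_{\p\Omega}=0,\qquad u(0)=u_0,
\end{equation}
in a bounded Lipschitz domain $\Omega\subset\R^d$, $d\ge1$. The mapping $A$ is monotone, not necessarily strictly, and is modelled on $|\xi|^{p(t,x)-2}\xi$. The data are integrable functions or finite measures. Two difficulties meet here.

The first is that $p$ has no regularity in time, so that averaging in time does not respect the energy space. For exponents that are log-H\"older continuous jointly in $(t,x)$, integration by parts in time was justified by Diening, N\"agele and R\r{u}\v{z}i\v{c}ka~\cite{DNR}, who used a Poincar\'e inequality near the boundary; see also~\cite{KR}. Bul\'{\i}\v{c}ek, Gwiazda and Skrzeczkowski~\cite{BGS} removed the continuity in time for bounded data. Their idea was to mollify in space only and to read the time regularity off the equation.

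The second is that the data lie outside the dual of the energy space. For constant $p$, the basic estimates and the truncation method go back to~\cite{BG,BM,BDGO}. Entropy solutions were introduced in~\cite{B6} and, for parabolic equations, in~\cite{Pr}; see also~\cite{AMST}. Renormalized solutions under growth conditions with some continuity in time are treated in~\cite{CGZ}.

Both difficulties were overcome together by Bul\'{\i}\v{c}ek and Wo\'znicki~\cite{BW}, to whom the two theorems below are due. Their proof starts from the existence theorem of~\cite{BGS}. It uses a renormalized equation with estimates of its second-order terms, the biting lemma and a boundary-layer interpolation lemma, and it reaches uniqueness through six successive limits. Li and Zhang~\cite{LZ} later treated integrable data more directly in Musielak--Orlicz spaces. They assume strict monotonicity, a structural condition on the modular, and a density property that they obtain from regularity in $(t,x)$ jointly, so their argument does not cover the present setting.

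Our contribution is \emph{a proof of the theorems of \cite{BW} that needs none of these devices}. It rests on three observations.
\begin{enumerate}[label=(\roman*)]
\item Cutting off between two mollifications, at the scale of the mollifier, gives a symmetric operator that is uniformly bounded on bounded sets of the energy space. Boundedness suffices, since only weak convergence of gradients is ever needed. The result is a chain rule on all of $\Omega$.
\item The chain rule applies to the difference of two approximate solutions. Even for measure data, this bounds their monotonicity defect on any set $E$ by a constant times $\sup_E|u^n-u^m|$. Egorov's theorem then identifies the flux.
\item Solutions with bounded data are bounded. After smoothing they can be inserted, untruncated, into the entropy inequality, and uniqueness follows.
\end{enumerate}

The ingredients have a history. The operator in (i) combines the spatial double mollification of~\cite{BGS} with the boundary treatment of~\cite{DNR}, and its estimate uses the familiar log-H\"older argument of Zhikov and Diening; see~\cite{DHHR}. Truncating differences as in (ii) is classical \cite{BG,BM} and is also used in~\cite{LZ}. The double limit that follows it is the argument of Brezis, Crandall and Pazy~\cite{BCP}. Proving uniqueness by comparison with approximate solutions is the strategy of~\cite{Pr,BW}. From~\cite{BW} we also take the freezing of the exponent in Lemma~\ref{lem:equi} and the splitting used in Subsection~\ref{ss:entropy}. No result of these papers is assumed.

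Section~\ref{S2} contains the hypotheses and the theorems. Existence, including the case of bounded data, is proved in Section~\ref{S3}, and uniqueness in Section~\ref{S4}. The two appendices list the textbook facts on which we rely.

\section{Notation, hypotheses and the main results}\label{S2}

We put $\Omega_t:=(0,t)\times\Omega$ and omit the Lebesgue measure from integrals. Gradients are spatial, $A(\xi)$ stands for $A(t,x,\xi)$, and $\|\cdot\|_r$ is the Lebesgue norm with constant exponent $r$. The symbols $L^p$ and $L^{p'}$ denote the variable exponent spaces over $\Omega_T$ (Appendix~\ref{ApA}), and $\mathcal M$ denotes finite signed Radon measures. For $k>0$ let
\[
T_k(s):=\max\{-k,\min\{s,k\}\},\qquad G_k(s):=\int_0^sT_k(z)\diff z .
\]
Thus $G_k$ is Lipschitz and $0\le G_k(s)\le k|s|$. If all truncations $T_k(u)$ belong to $L^1(0,T;W^{1,1}_0(\Omega))$, then $\nabla u$ denotes the measurable field equal to $\nabla T_k(u)$ a.e.\ on $\{|u|\le k\}$ for every $k$.

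\subsection{The nonlinearity and the notions of solution}

\begin{Ass}[The operator]\label{ass:A}
The mapping $A:\Omega_T\times\R^d\to\R^d$ has the following properties, for a.e.\ $(t,x)$ and all $\xi,\zeta\in\R^d$.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} It is measurable in $(t,x)$ and continuous in $\xi$.
\item\label{A2} $|\xi|^{p}+|A(\xi)|^{p'}\le c\,A(\xi)\cdot\xi+h$, with fixed $c>0$ and $h\in L^\infty(\Omega_T)$.
\item\label{A3} $(A(\xi)-A(\zeta))\cdot(\xi-\zeta)\ge0$.
\item\label{A4} $A(0)=0$.
\end{enumerate}
\end{Ass}

\begin{Def}[Weak solutions]\label{def:weak}
Let $f\in\mathcal M(\Omega_T)$ and $u_0\in\mathcal M(\Omega)$. A function $u\in L^\infty(0,T;L^1(\Omega))$ is a \emph{generalized weak solution} of~\eqref{eq:main} if $T_k(u)\in L^1(0,T;W_0^{1,1}(\Omega))$ for all $k>0$, $A(\nabla u)\in L^1(\Omega_T;\R^d)$, and
\begin{equation}\label{eq:weak}
\int_{\Omega_T}\big(-u\,\p_t\phi+A(\nabla u)\cdot\nabla\phi\big)=\int_{\Omega_T}\phi\diff f+\int_\Omega\phi(0)\diff u_0
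\end{equation}
for all $\phi\in C_c^\infty((-\infty,T)\times\Omega)$. It is a \emph{weak solution} if moreover $u\in L^1(0,T;W^{1,1}_0(\Omega))$.
\end{Def}

These are the notions of \cite[Definitions 2.3 and 2.2]{BW}, respectively. The field $\overline A$ in the former is our $A(\nabla u)$.

\begin{Def}[Entropy solutions]\label{def:entropy}
Let $f\in L^1(\Omega_T)$ and $u_0\in L^1(\Omega)$. A function $u\in L^\infty(0,T;L^1(\Omega))$ is an \emph{entropy solution} of~\eqref{eq:main} if, for all $k>0$, we have $T_k(u)\in L^1(0,T;W^{1,1}_0(\Omega))$, $\nabla T_k(u)\in L^p$, $A(\nabla T_k(u))\in L^{p'}$, and
\begin{multline}\label{eq:entropy}
\int_\Omega G_k(u(t)-\phi(t))-\int_\Omega G_k(u_0-\phi(0))+\int_{\Omega_t}T_k(u-\phi)\,\p_t\phi\\
+\int_{\Omega_t}A(\nabla u)\cdot\nabla T_k(u-\phi)\le\int_{\Omega_t}f\,T_k(u-\phi)
\end{multline}
for all $\phi\in C_c^\infty((-\infty,T)\times\Omega)$ and a.e.\ $t\in(0,T)$.
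\end{Def}

\subsection{Main results}

\begin{Ass}[The exponent]\label{ass:p}
The function $p$ is measurable, $1<p_{\min}\le p\le p_{\max}<\infty$ a.e.\ in $\Omega_T$, and for some constant $C$
\begin{equation}\label{eq:log}
|p(t,x)-p(t,y)|\le\frac{C}{\big|\log|x-y|\big|}\qquad\text{for all $t$ and all $x,y\in\Omega$ with }0<|x-y|<1 .
\end{equation}
\end{Ass}

Assumptions~\ref{ass:A} and~\ref{ass:p} are in force from now on. By Young's inequality and \ref{A2}--\ref{A4},
\begin{equation}\label{eq:growth}
|A(\xi)|^{p'}\le C(1+|\xi|^p),\qquad A(\xi)\cdot\xi\ge0 .
\end{equation}
The following statements are Theorems 2.6 and 2.8 of~\cite{BW}.

\begin{thm}\label{thm:W}
Let $f\in\mathcal M(\Omega_T)$ and $u_0\in\mathcal M(\Omega)$. If $p_{\min}>\frac{2d}{d+1}$, then \eqref{eq:main} has a generalized weak solution. If $p_{\min}>\frac{2d+1}{d+1}$, then it has a weak solution.
\end{thm}

\begin{thm}\label{thm:E}
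Let $f\in L^1(\Omega_T)$ and $u_0\in L^1(\Omega)$. Then \eqref{eq:main} has exactly one entropy solution.
\end{thm}

\section{Existence of weak and entropy solutions}\label{S3}

The two existence proofs share most of their steps, so we carry them out together. We begin with the smoothing operator and the chain rule. The energy space is
\[
V:=\big\{v\in L^\infty(0,T;L^2(\Omega))\cap L^1(0,T;W_0^{1,1}(\Omega)):\ \nabla v\in L^p\big\},
\]
normed by $\|v\|_{L^\infty(0,T;L^2)}+\|\nabla v\|_{L^p}$. We write $v_j\vto v$ if $(v_j)$ is bounded in $V$ and $v_j\to v$ in $L^1(\Omega_T)$. In that case $v\in V$ and $\nabla v_j\wto\nabla v$ weakly in $L^p$; see Appendix~\ref{ApA}.

Functions on $\Omega$ are extended by zero. Let $\eta_\kappa\ge0$ be a standard radial mollifier supported in $B(0,\kappa)$, with $\kappa>0$ small. Put $D_r:=\{x\in\Omega:\dist(x,\p\Omega)>r\}$ and
\[
S_\kappa v:=\eta_\kappa*\big(\mathbf 1_{D_{2\kappa}}\,(\eta_\kappa*v)\big).
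\]
This operator acts in $x$ only. It is a contraction on each $L^r(\Omega)$, and $S_\kappa v\to v$ in $L^r(\Omega)$ as $\kappa\to0$ if $v\in L^r(\Omega)$ and $r<\infty$. On $D_{3\kappa}$ we have $S_\kappa v=\eta_\kappa*\eta_\kappa*v$. The kernel of $S_\kappa$,
\[
K_\kappa(x,y)=\int_{D_{2\kappa}}\eta_\kappa(x-z)\,\eta_\kappa(z-y)\diff z,
\]
is symmetric, belongs to $C_c^\infty(\Omega\times\Omega)$, vanishes for $|x-y|\ge2\kappa$, and satisfies $|\nabla_xK_\kappa|\le C\kappa^{-d-1}$.

\begin{lem}\label{lem:S}
If $v_\kappa\vto v$ as $\kappa\to0$, then $S_\kappa v_\kappa\vto v$.
\end{lem}

\begin{proof}
The bound in $L^\infty(0,T;L^2(\Omega))$ and the convergence in $L^1(\Omega_T)$ follow from the properties just listed. It remains to bound the gradients. Fix $t$ outside a null set and $x\in\Omega$, and put $w:=v_\kappa(t)\in W^{1,1}_0(\Omega)$ and $B:=B(x,4\kappa)$. The kernel estimate gives
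\begin{equation}\label{eq:S1}
|\nabla S_\kappa w(x)|\le C\kappa^{-d-1}\int_B|w|\le C\kappa^{-d-1},
\end{equation}
with $C$ independent of $t$, $x$ and $\kappa$. We also have
\begin{equation}\label{eq:S2}
|\nabla S_\kappa w(x)|\le\frac C{|B|}\int_B|\nabla w| .
\end{equation}
Indeed, if $x\in D_{3\kappa}$, then $\nabla S_\kappa w(x)=\eta_\kappa*\eta_\kappa*\nabla w(x)$. Otherwise $B$ contains a ball of radius $\kappa$ centred on $\p\Omega$. As $\Omega$ is Lipschitz, $|B\setminus\Omega|$ is then at least a fixed fraction of $|B|$. Since $w=0$ on that set, Poincar\'e's inequality~\eqref{eq:poincare} gives $\int_B|w|\le C\kappa\int_B|\nabla w|$, and \eqref{eq:S2} follows from the first inequality in~\eqref{eq:S1}.

Let $q:=\inf_{B\cap\Omega}p(t,\cdot)$. By~\eqref{eq:log}, $0\le p(t,x)-q\le C/|\log\kappa|$, so \eqref{eq:S1} implies $|\nabla S_\kappa w(x)|^{p(t,x)-q}\le C$. Hence, by~\eqref{eq:S2} and Jensen's inequality,
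\[
|\nabla S_\kappa w(x)|^{p(t,x)}\le\frac C{|B|}\int_B|\nabla w|^q\le\frac C{|B|}\int_{B\cap\Omega}\big(1+|\nabla w(y)|^{p(t,y)}\big)\diff y .
\]
Integrating in $x$ and $t$ yields $\int_{\Omega_T}|\nabla S_\kappa v_\kappa|^p\le C\int_{\Omega_T}(1+|\nabla v_\kappa|^p)$.
\end{proof}

Let $F\in L^{p'}$, $g\in L^\infty(\Omega_T)$ and $v_0\in L^2(\Omega)$. We say that $v\in V$ \emph{solves $\p_tv-\DIV F=g$, $v(0)=v_0$}, if $v(t)\in L^2(\Omega)$ is defined for every $t\in[0,T]$ and
\begin{equation}\label{eq:lin}
\int_\Omega(v(t)-v_0)\,\psi=\int_{\Omega_t}(g\psi-F\cdot\nabla\psi)\qquad\text{for all }\psi\in C_c^\infty(\Omega),\ t\in[0,T].
\end{equation}
The choice $\psi=K_\kappa(x,\cdot)$ shows that $S_\kappa v$ is absolutely continuous in time, together with all its spatial derivatives, and that
\begin{equation}\label{eq:dtS}
\p_tS_\kappa v(t,x)=\int_\Omega\big(g(t,y)K_\kappa(x,y)-F(t,y)\cdot\nabla_yK_\kappa(x,y)\big)\diff y .
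\end{equation}

\begin{lem}[Chain rule]\label{lem:chain}
Let $v$ solve $\p_tv-\DIV F=g$, $v(0)=v_0$, and let $t\in[0,T]$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $w_\kappa\vto w$ as $\kappa\to0$, then $\int_{\Omega_t}w_\kappa\,\p_tS_\kappa v\to\int_{\Omega_t}(gw-F\cdot\nabla w)$.
\item Let $\beta:\R\to\R$ be Lipschitz and piecewise $C^1$, and let $\Phi(s):=\int_0^s\beta$. Let $\phi\in C^1(\overline{\Omega_T})$ satisfy $\beta(-\phi)=0$ on $(0,T)\times\p\Omega$. Then
\begin{multline}\label{eq:chain}
\int_\Omega\Phi(v(t)-\phi(t))-\int_\Omega\Phi(v_0-\phi(0))+\int_{\Omega_t}\beta(v-\phi)\,\p_t\phi\\
+\int_{\Omega_t}F\cdot\nabla\beta(v-\phi)=\int_{\Omega_t}g\,\beta(v-\phi).
\end{multline}
\end{enumerate}
\end{lem}

\begin{proof}
(a) By~\eqref{eq:dtS} and the symmetry of $K_\kappa$,
\[
\int_{\Omega_t}w_\kappa\,\p_tS_\kappa v=\int_{\Omega_t}\big(g\,S_\kappa w_\kappa-F\cdot\nabla S_\kappa w_\kappa\big),
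\]
and $S_\kappa w_\kappa\vto w$ by Lemma~\ref{lem:S}.

(b) The function $w_\kappa:=\beta(S_\kappa v-\phi)$ is Lipschitz in $x$ and vanishes on $\p\Omega$. Since $S_\kappa v\vto v$, we have $w_\kappa\vto\beta(v-\phi)$. The classical chain rule in $t$ gives
\[
\int_\Omega\Phi(S_\kappa v(t)-\phi(t))-\int_\Omega\Phi(S_\kappa v_0-\phi(0))=\int_{\Omega_t}w_\kappa\,(\p_tS_\kappa v-\p_t\phi).
\]
Let $\kappa\to0$. On the right use (a). On the left use $S_\kappa v(t)\to v(t)$ and $S_\kappa v_0\to v_0$ in $L^2(\Omega)$, and the at most linear growth of $\beta$.
\end{proof}

\subsection{The problem with bounded data}

Existence for bounded data is known from~\cite{BGS}. With the chain rule at hand, it reduces to the usual Galerkin argument.

\begin{prop}\label{prop:bounded}
If $f\in L^\infty(\Omega_T)$ and $u_0\in L^\infty(\Omega)$, then some $u\in V\cap L^\infty(\Omega_T)$ solves $\p_tu-\DIV A(\nabla u)=f$, $u(0)=u_0$. It satisfies~\eqref{eq:weak}.
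\end{prop}

\begin{proof}
By separability and the Gram--Schmidt process, there is an orthonormal basis $(e_j)\subset C_c^\infty(\Omega)$ of $L^2(\Omega)$ whose span is dense in $C_c^\infty(\Omega)$ for the $C^1$ norm. Carath\'eodory's theorem gives, locally in time, a function $v_N=\sum_{j\le N}c_j(t)e_j$ with
\[
c_j'=\int_\Omega\big(fe_j-A(\nabla v_N)\cdot\nabla e_j\big),\qquad c_j(0)=\int_\Omega u_0e_j\qquad(j\le N).
\]
Multiplying by $c_j$ and summing, we get
\begin{equation}\label{eq:gal}
\tfrac12\|v_N(t)\|_2^2+\int_{\Omega_t}A(\nabla v_N)\cdot\nabla v_N\le\tfrac12\|u_0\|_2^2+\int_{\Omega_t}fv_N .
\end{equation}
By Gronwall's lemma, \eqref{eq:growth} and~\ref{A2}, $v_N$ exists on $[0,T]$ and is bounded in $V$. Along a subsequence, $v_N\wto u$ in $L^2(\Omega_T)$ with $u\in V$, $\nabla v_N\wto\nabla u$ in $L^p$, and $A(\nabla v_N)\wto F$ in $L^{p'}$. For every $t$ and $j$,
\[
\int_\Omega v_N(t)e_j\longrightarrow\int_\Omega u_0e_j+\int_{\Omega_t}(fe_j-F\cdot\nabla e_j).
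\]
Thus $v_N(t)$ converges weakly in $L^2(\Omega)$ for every $t$. The limit is a representative $u(t)$ of $u$, and by density it solves $\p_tu-\DIV F=f$, $u(0)=u_0$. Now \eqref{eq:gal}, and \eqref{eq:chain} with $\beta(s)=s$ and $\phi=0$, give
\[
\limsup_{N\to\infty}\int_{\Omega_T}A(\nabla v_N)\cdot\nabla v_N\le\tfrac12\|u_0\|_2^2-\tfrac12\|u(T)\|_2^2+\int_{\Omega_T}fu=\int_{\Omega_T}F\cdot\nabla u .
\]
Hence $F=A(\nabla u)$ by Minty's Lemma~\ref{lem:minty}.

Let $L:=\max\{\|f\|_\infty,\|u_0\|_\infty\}$ and apply~\eqref{eq:chain} with $\beta(s)=s_+$ and $\phi=L(1+t)$. The flux term is non-negative by~\eqref{eq:growth}, so
\[
\tfrac12\int_\Omega(u(t)-\phi(t))_+^2\le\int_{\Omega_t}(f-L)(u-\phi)_+\le0 .
\]
Therefore $u\le L(1+T)$. The choice $\beta(s)=\min\{s,0\}$, $\phi=-L(1+t)$ gives $u\ge-L(1+T)$. Finally, given a test function $\phi$ for~\eqref{eq:weak}, take $\psi=\p_t\phi(t,\cdot)$ in~\eqref{eq:lin} and integrate over $t\in(0,T)$. Fubini's theorem yields~\eqref{eq:weak}.
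\end{proof}

\subsection{Estimates uniform in \texorpdfstring{$n$}{n}}

For Theorem~\ref{thm:E}, put $f^n:=T_n(f)$ and $u_0^n:=T_n(u_0)$. For Theorem~\ref{thm:W}, restrict $f$ and $u_0$ to exhausting compact sets and mollify. This gives bounded functions $f^n$, $u_0^n$ that converge to $f$, $u_0$ when tested with bounded uniformly continuous functions. In both cases
\[
\|f^n\|_1+\|u_0^n\|_1\le M
\]
for some constant $M$. Let $u^n$ be a corresponding solution from Proposition~\ref{prop:bounded}, and put
\[
A^n:=A(\nabla u^n),\qquad\rho_{n,m}:=\|f^n-f^m\|_1+\|u_0^n-u_0^m\|_1\le2M .
\]

\begin{lem}\label{lem:basic}
For all $n,m$, all $\delta,k>0$ and all $t\in[0,T]$,
\begin{gather}
\int_{\{|u^n-u^m|<\delta\}}(A^n-A^m)\cdot(\nabla u^n-\nabla u^m)\le2M\delta,\label{eq:key}\\
\|u^n(t)-u^m(t)\|_1\le\rho_{n,m},\label{eq:contr}\\
\|u^n(t)\|_1\le M,\qquad\int_{\Omega_T}\big(|\nabla T_k(u^n)|^p+|A(\nabla T_k(u^n))|^{p'}\big)\le cMk+\|h\|_1.\label{eq:trunc}
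\end{gather}
\end{lem}

\begin{proof}
Apply~\eqref{eq:chain} to $v=u^n-u^m$ with $\beta=T_\delta$ and $\phi=0$:
\[
\int_\Omega G_\delta(u^n(t)-u^m(t))+\int_{\Omega_t\cap\{|u^n-u^m|<\delta\}}(A^n-A^m)\cdot(\nabla u^n-\nabla u^m)\le\delta\rho_{n,m}.
\]
Both terms are non-negative. Taking $t=T$ gives~\eqref{eq:key}. Dividing by $\delta$ and letting $\delta\to0$ gives~\eqref{eq:contr}. The same argument with $u^m$ replaced by the zero solution, combined with~\ref{A2}, gives~\eqref{eq:trunc}.
\end{proof}

The next lemma is needed only for Theorem~\ref{thm:W}.

\begin{lem}\label{lem:equi}
If $p_{\min}>\frac{2d}{d+1}$, then $(u^n)$ and $(A^n)$ are bounded in $L^1(\Omega_T)$ and equi-integrable. If $p_{\min}>\frac{2d+1}{d+1}$, the same holds for $(\nabla u^n)$.
\end{lem}

\begin{proof}
Put $w:=1+|u^n|$ and $\gamma:=1+\frac1d$. We claim that, for every $\lambda>1$,
\begin{equation}\label{eq:weighted}
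\int_{\Omega_T}w^{-\lambda}\big(|\nabla u^n|^p+|A^n|^{p'}\big)\le C(\lambda),\qquad\int_{\Omega_T}w^{\gamma p-\lambda}\le C(\lambda).
\end{equation}
Using~\eqref{eq:chain} with $\beta(s)=\int_0^s(1+|z|)^{-\lambda}\diff z$ and $\phi=0$, we get $\int_{\Omega_T}w^{-\lambda}A^n\cdot\nabla u^n\le M/(\lambda-1)$. With~\ref{A2}, this is the first bound.

For the second, use~\eqref{eq:log} to cover $\Omega$ by finitely many cubes $Q$ such that the oscillation of $\gamma p(t,\cdot)$ on $Q\cap\Omega$ is at most $\lambda-1$ for every $t$. Fix $t$ and $Q$, and put $q:=\inf_{Q\cap\Omega}p(t,\cdot)$ and $r:=\gamma q-\lambda$. The function $w(t)$ equals $1$ outside $\Omega$, is bounded, and satisfies $\|w(t)\|_{L^1(Q)}\le|Q|+M$. Since $r-\gamma=r/q'-\lambda/q$, the inequalities of H\"older, Sobolev and Young give
\begin{align*}
\int_Qw^r&\le\|w\|_{L^1(Q)}^{1/d}\,\|w^{r-1/d}\|_{L^{d/(d-1)}(Q)}\le C\int_Q\big(w^{r-1/d}+w^{r-\gamma}|\nabla w|\big)\\
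&\le\frac12\int_Qw^r+C\int_Q\big(1+w^{-\lambda}|\nabla w|^q\big).
\end{align*}
The constants do not depend on $t$, because $q\in[p_{\min},p_{\max}]$. Absorb the first term, and note that $|\nabla w|^q\le1+|\nabla u^n|^p$ and $r\ge\gamma p-(2\lambda-1)$ on $Q\cap\Omega$. Summing over the cubes and integrating in $t$, we obtain the second bound with $2\lambda-1$ in place of $\lambda$. As $\lambda>1$ is arbitrary, \eqref{eq:weighted} is proved.

Now let $\lambda=1+\sigma$ with $\sigma>0$. We have $w^\sigma|u^n|\le w^{1+\sigma}$ and, by Young's inequality,
\[
w^\sigma|A^n|\le w^{-\lambda}|A^n|^{p'}+w^{\sigma p+\lambda(p-1)},\qquad
w^\sigma|\nabla u^n|\le w^{-\lambda}|\nabla u^n|^p+w^{\frac{\sigma p+\lambda}{p-1}} .
\]
The three exponents $1+\sigma$, $\sigma p+\lambda(p-1)$ and $\frac{\sigma p+\lambda}{p-1}$ are at most $\gamma p-\lambda$ when, respectively,
\[
2+2\sigma\le\gamma p,\qquad1+2\sigma\le\gamma,\qquad1+2\sigma\le\gamma(p-1).
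\]
For small $\sigma$, the first two conditions hold if $p_{\min}>2/\gamma=\frac{2d}{d+1}$, and the third holds if $p_{\min}>1+1/\gamma=\frac{2d+1}{d+1}$. By~\eqref{eq:weighted}, in the first case
\begin{equation}\label{eq:tail}
\int_{\{|u^n|>k\}}\big(|u^n|+|A^n|\big)\le Ck^{-\sigma},
\end{equation}
and in the second case the same bound holds for $|\nabla u^n|$. On $\{|u^n|\le k\}$, for fixed $k$, the three sequences are bounded in $L^\infty$, $L^{p'}$ and $L^p$ by~\eqref{eq:trunc}. The lemma follows.
\end{proof}

\subsection{Convergence of the approximations}

\begin{lem}\label{lem:conv}
In the setting of either theorem, a subsequence of $(u^n)$ converges in $L^1(\Omega_T)$ and a.e.\ to some $u\in L^\infty(0,T;L^1(\Omega))$, and $T_k(u^n)\vto T_k(u)$ for all $k>0$. In the setting of Theorem~\ref{thm:E}, also $u^n(t)\to u(t)$ in $L^1(\Omega)$ for every $t\in[0,T]$.
\end{lem}

\begin{proof}
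For integrable data $\rho_{n,m}\to0$, so \eqref{eq:contr} shows that $u^n(t)$ is Cauchy in $L^1(\Omega)$, uniformly in $t$.

For measure data, $u^n$, $A^n$ and $f^n$ are bounded in $L^1(\Omega_T)$. By~\eqref{eq:dtS}, for fixed $\kappa$ the sequence $(S_\kappa u^n)$ is bounded in $W^{1,1}(\Omega_T)$, hence relatively compact in $L^1(\Omega_T)$. Since $S_\kappa$ is a contraction and is a convolution on $D_{3\kappa}$,
\[
\|u^n-S_\kappa u^n\|_1\le2\|u^n-T_k(u^n)\|_1+2\kappa\|\nabla T_k(u^n)\|_1+2kT\,|\Omega\setminus D_{3\kappa}| .
\]
By~\eqref{eq:tail} and~\eqref{eq:trunc}, the right-hand side is small uniformly in $n$ if we take first $k$ large and then $\kappa$ small. So $(u^n)$ is totally bounded in $L^1(\Omega_T)$.

In both cases the remaining assertions follow from~\eqref{eq:trunc}.
\end{proof}

\subsection{Identification of the flux}

Fix the subsequence from Lemma~\ref{lem:conv}. Call a measurable set $E\subset\Omega_T$ \emph{good} if $u$ is bounded on $E$ and $u^n\to u$ uniformly on $E$. Measurable subsets of good sets are good. By Egorov's theorem, there are good sets $E_1\subset E_2\subset\cdots$ whose union has full measure in $\Omega_T$.

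\begin{lem}\label{lem:flux}
If $E$ is good, then $\nabla u^n\wto\nabla u$ in $L^p(E)$, $A^n\wto A(\nabla u)$ in $L^{p'}(E)$, and $\int_EA^n\cdot\nabla u^n\to\int_EA(\nabla u)\cdot\nabla u$.
\end{lem}

\begin{proof}
There is $k$ such that $|u|<k$ and $|u^n|<k$ on $E$ for large $n$. Hence $\nabla u^n=\nabla T_k(u^n)\wto\nabla u$ in $L^p(E)$, and $A^n$ is bounded in $L^{p'}(E)$ by~\eqref{eq:trunc}. Consider any subsequence along which $A^n\wto F$ in $L^{p'}(E)$ and $\int_EA^n\cdot\nabla u^n\to\ell$. By~\ref{A3} and~\eqref{eq:key} with $\delta\downarrow\sup_E|u^n-u^m|$,
\[
0\le\int_E(A^n-A^m)\cdot(\nabla u^n-\nabla u^m)\le2M\sup_E|u^n-u^m| .
\]
Expanding the product and letting first $m\to\infty$ and then $n\to\infty$, we get $2\ell-2\int_EF\cdot\nabla u=0$. Lemma~\ref{lem:minty} now gives $F=A(\nabla u)$ on $E$. Thus $F$ and $\ell$ do not depend on the subsequence.
\end{proof}

\subsection{Construction of a weak solution}

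Let $p_{\min}>\frac{2d}{d+1}$. By Lemma~\ref{lem:equi} and the Dunford--Pettis theorem, a subsequence of $(A^n)$ converges weakly in $L^1(\Omega_T)$. By Lemma~\ref{lem:flux}, the limit equals $A(\nabla u)$ on every $E_j$, hence a.e. We may therefore let $n\to\infty$ in the identity~\eqref{eq:weak} for $u^n$, and $u$ is a generalized weak solution.

If $p_{\min}>\frac{2d+1}{d+1}$, then a subsequence of $(\nabla u^n)$ also converges weakly in $L^1(\Omega_T)$. Thus $u\in L^1(0,T;W_0^{1,1}(\Omega))$, and Theorem~\ref{thm:W} is proved.\qed

\subsection{Construction of an entropy solution}\label{ss:entropy}

Let the data be integrable. By Lemma~\ref{lem:conv} and~\eqref{eq:growth}, $u$ has the regularity required in Definition~\ref{def:entropy}. Fix $k>0$, $t\in(0,T)$ and a test function $\phi$. By~\eqref{eq:chain} with $\beta=T_k$, the function $u^n$ satisfies \eqref{eq:entropy} with equality for the data $f^n$, $u_0^n$. All terms other than the flux term converge, by Lemma~\ref{lem:conv} and the $L^1$ convergence of the data. We split the flux term as
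\[
A^n\cdot\nabla T_k(u^n-\phi)=A(\nabla\phi)\cdot\nabla T_k(u^n-\phi)+\mathbf 1_{\{|u^n-\phi|<k\}}H^n,
\]
where $H^n:=(A^n-A(\nabla\phi))\cdot(\nabla u^n-\nabla\phi)\ge0$. Define $H\ge0$ in the same way with $u$ in place of $u^n$.

Since $|\nabla T_k(u^n-\phi)|\le|\nabla T_{k+\|\phi\|_\infty}(u^n)|+|\nabla\phi|$, we have $T_k(u^n-\phi)\vto T_k(u-\phi)$. So the integral of the first summand over $\Omega_t$ converges to its counterpart for $u$. For the second summand, consider the good set
\[
E_j':=E_j\cap\Omega_t\cap\{|u-\phi|<k-1/j\}.
\]
On it $|u^n-\phi|<k$ for large $n$. Lemma~\ref{lem:flux} and monotone convergence give
\[
\liminf_{n\to\infty}\int_{\Omega_t\cap\{|u^n-\phi|<k\}}H^n\ \ge\ \sup_j\int_{E_j'}H\ =\ \int_{\Omega_t\cap\{|u-\phi|<k\}}H .
\]
Adding the two parts, we find
\[
\liminf_{n\to\infty}\int_{\Omega_t}A^n\cdot\nabla T_k(u^n-\phi)\ge\int_{\Omega_t}A(\nabla u)\cdot\nabla T_k(u-\phi).
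\]
Hence $u$ satisfies~\eqref{eq:entropy}, in fact for every $t$.\qed

\section{Uniqueness of entropy solutions}\label{S4}

Let $z$ be any entropy solution with data $f$, $u_0$. We compare it with the bounded solutions $u^n$ of Section~\ref{S3}, using \eqref{eq:entropy} only for $k=1$. Countably many test functions will occur, so one null set of times can be discarded for all of them.

We shall use the following observation twice. If $\phi_j\vto\phi$ and $|\phi_j|\le L$, then
\begin{equation}\label{eq:obs}
\begin{gathered}
T_1(z-\phi_j)\vto T_1(z-\phi),\\
\int_{\Omega_t}A(\nabla z)\cdot\nabla T_1(z-\phi_j)\longrightarrow\int_{\Omega_t}A(\nabla z)\cdot\nabla T_1(z-\phi).
\end{gathered}
\end{equation}
Indeed, $T_1(z-\phi_j)=T_1(T_{L+1}(z)-\phi_j)$ with $T_{L+1}(z)\in V$. In both integrals, $A(\nabla z)$ may be replaced by the fixed field $A(\nabla T_{L+1}(z))\in L^{p'}$.

\subsection{Step 1: the function \texorpdfstring{$S_\kappa u^n$}{S u} is admissible}

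Fix $n$ and $\kappa$, and put $\phi:=S_\kappa u^n$. This function is smooth in $x$ with support in a fixed compact subset of $\Omega$, and $\p_t\phi\in L^1(\Omega_T)$ by~\eqref{eq:dtS}. Extend it by $\phi(0)$ for $t<0$ and by $\phi(T)$ for $t>T$. Mollify it in time at scale $1/j$, and multiply by a cut-off in $C_c^\infty((-\infty,T);[0,1])$ equal to $1$ on $[0,T-1/j]$.

The resulting functions $\phi_j\in C_c^\infty((-\infty,T)\times\Omega)$ are uniformly bounded together with their spatial gradients. For every $t<T$, we have $\phi_j\to\phi$ uniformly on $\overline{\Omega_t}$ and $\p_t\phi_j\to\p_t\phi$ in $L^1(\Omega_t)$. In particular $\phi_j\vto\phi$. By~\eqref{eq:obs} we can pass to the limit in each term of~\eqref{eq:entropy}. With $w_\kappa:=T_1(z-S_\kappa u^n)$, we obtain for a.e.\ $t$
\begin{multline}\label{eq:U1}
\int_\Omega G_1(z(t)-S_\kappa u^n(t))+\int_{\Omega_t}w_\kappa\,\p_tS_\kappa u^n+\int_{\Omega_t}A(\nabla z)\cdot\nabla w_\kappa\\
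\le\int_\Omega G_1(u_0-S_\kappa u_0^n)+\int_{\Omega_t}fw_\kappa .
\end{multline}

\subsection{Step 2: the limit \texorpdfstring{$\kappa\to0$}{in kappa}}

We have $|S_\kappa u^n|\le\|u^n\|_\infty$, and $S_\kappa u^n\vto u^n$ by Lemma~\ref{lem:S}. Thus \eqref{eq:obs} applies, and $w_\kappa\vto w:=T_1(z-u^n)$. By Lemma~\ref{lem:chain}(a), the second term of~\eqref{eq:U1} tends to $\int_{\Omega_t}(f^nw-A^n\cdot\nabla w)$. The last term converges because $|w_\kappa|\le1$ and $w_\kappa\to w$ in measure. Letting $\kappa\to0$ along a sequence, we get for a.e.\ $t$
\begin{multline}\label{eq:U2}
\int_\Omega G_1(z(t)-u^n(t))+\int_{\Omega_t}\big(A(\nabla z)-A(\nabla u^n)\big)\cdot\nabla T_1(z-u^n)\\
\le\int_\Omega G_1(u_0-u_0^n)+\int_{\Omega_t}(f-f^n)\,w\le\|u_0-u_0^n\|_1+\|f-f^n\|_1 .
\end{multline}

\subsection{Step 3: conclusion}

The second integral in~\eqref{eq:U2} is non-negative by~\ref{A3}. We drop it and let $n\to\infty$. By Lemma~\ref{lem:conv}, $\int_\Omega G_1(z(t)-u(t))=0$ for a.e.\ $t$. Hence $z=u$ a.e.\ in $\Omega_T$, and Theorem~\ref{thm:E} is proved.\qed

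\appendix

\section{Variable exponent spaces}\label{ApA}

For measurable $E\subset\Omega_T$, the space $L^p(E)$ consists of the measurable fields $\xi$ with $\int_E|\xi|^p<\infty$. Its norm is $\inf\{s>0:\int_E|\xi/s|^p\le1\}$. The following facts require only $1<p_{\min}\le p\le p_{\max}<\infty$; see \cite[Chapter 3]{DHHR}. The space $L^p(E)$ is reflexive, its dual is $L^{p'}(E)$, and it embeds continuously in $L^{p_{\min}}(E)$. A set is bounded in $L^p(E)$ if and only if $\int_E|\xi|^p$ is bounded on it.

Suppose that $v_j\in L^1(0,T;W_0^{1,1}(\Omega))$, and that $v_j\wto v$ and $\nabla v_j\wto\xi$ weakly in $L^1(\Omega_T)$. Then $\xi=\nabla v$ and $v\in L^1(0,T;W^{1,1}_0(\Omega))$, because closed subspaces are weakly closed. Together with reflexivity, this gives the properties of $\vto$ stated in Section~\ref{S3}.

\section{Classical tools}\label{ApB}

Besides the theorems of Egorov and Dunford--Pettis, Carath\'eodory's existence theorem for ordinary differential equations, and the chain rule for Sobolev functions, we use three facts about $W^{1,1}$. On a cube $Q$, the space $W^{1,1}(Q)$ embeds continuously in $L^{d/(d-1)}(Q)$, which is $L^\infty(Q)$ if $d=1$. The embedding $W^{1,1}(\Omega_T)\subset L^1(\Omega_T)$ is compact. Finally, if $B$ is a ball of radius $R$ and $w\in W^{1,1}(B)$ vanishes on a set $Z\subset B$ of positive measure, then
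\begin{equation}\label{eq:poincare}
\int_B|w|\le C(d)\,\frac{|B|}{|Z|}\,R\int_B|\nabla w| .
\end{equation}
This follows from the Poincar\'e inequality for $w-w_B$, where $w_B$ is the mean of $w$, since $|Z|\,|w_B|\le\int_B|w-w_B|$.

\begin{lem}[Minty~\cite{Mi}]\label{lem:minty}
Let $E\subset\Omega_T$ be measurable. Suppose that $\xi_n\wto\xi$ in $L^p(E)$, that $A(\xi_n)\wto F$ in $L^{p'}(E)$, and that $\limsup_n\int_EA(\xi_n)\cdot\xi_n\le\int_EF\cdot\xi$. Then $F=A(\xi)$ a.e.\ in $E$.
\end{lem}

\begin{proof}
For $\zeta\in L^p(E)$, take the upper limit in $\int_E(A(\xi_n)-A(\zeta))\cdot(\xi_n-\zeta)\ge0$. This gives $\int_E(F-A(\zeta))\cdot(\xi-\zeta)\ge0$. Choose $\zeta=\xi-s\omega$ with $\omega$ bounded and $s>0$, divide by $s$, and let $s\to0$. By~\ref{A1}, \eqref{eq:growth} and dominated convergence, $\int_E(F-A(\xi))\cdot\omega\ge0$ for every bounded $\omega$. Hence $F=A(\xi)$.
\end{proof}

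\end{document}
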